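\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\de}{\mathrm{d}}
\newcommand{\G}{{\cal G}}
\newcommand{\M}{{\cal M}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Solar system constraints reduce $f(\G)$ dark energy to a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive solar system constraints on $f(\G)$ gravity from the exact field
equations, including the interior of the source. The Gauss-Bonnet term $\G$
changes sign across a regular body, and we show that the accompanying change
of $f_{,\G}$ is limited by the squared size of the body. We model Earth as a
static fluid sphere with a weak interior field. For any smooth $f$ with
$|f(0)|\le10^{24}H_*^2$, where $H_*$ is the present Hubble rate, the surface
gravity and the Gravity Probe B measurement then force $f_{,\G}$ to vary by
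less than $2\times10^{-40}H_*^{-2}$ in the range
$|\G|\lesssim6\times10^{59}H_*^4$. For the two models of De Felice and
Tsujikawa, the bounds $\lambda<2\times10^5$ and $\lambda(1+\alpha)<10^{14}$
are replaced by $\lambda\lesssim6\times10^{-41}$. At couplings of cosmological
interest, the exterior solutions of these models cannot be joined to any
regular non-relativistic star. For every $f$ obeying our bound, a flat
universe with deceleration parameter $|q|\le2$ satisfies the $\Lambda$CDM
Friedmann equation today with a relative error of at most about
$2\times10^{-19}$.
\end{abstract}

\maketitle

\section{Introduction}

A modification of gravity that accelerates the universe must act at order one
on the Hubble scale and yet be invisible in the solar system \cite{review}.
In $f(R)$ gravity this is arranged by letting the Lagrangian approach that of
General Relativity (GR) at high curvature \cite{HS}.

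The same strategy has been applied to theories containing a function $f(\G)$
of the Gauss-Bonnet (GB) term \cite{NO,LBM}. Building on the treatment of
scalar-GB couplings in Ref.~\cite{ACD}, Davis \cite{Davis} excluded most
power-law models of dark energy by planetary and Cassini data. He left open
functions which are nontrivial only at cosmological curvature. De Felice and
Tsujikawa constructed models of this kind \cite{CFG} and computed their
corrections to the vacuum Schwarzschild metric \cite{DT}. For their models A
and B they obtained
\begin{equation}
{\rm (A)}~~\lambda<2\times10^5\,,\qquad
{\rm (B)}~~\lambda(1+\alpha)<10^{14}\,.
\label{old}
\end{equation}
The values of cosmological interest, $\lambda,\alpha={\cal O}(1)$, lie well
inside these limits.

Later objections to these models have been of a different nature. De Felice,
Mota and Tsujikawa \cite{DMT} found a small-scale instability of cosmological
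perturbations, while still regarding the models as compatible with local
gravity. Tsujikawa \cite{Tsu} traced it to a negative squared sound speed,
which occurs for any nonlinear $f$ during deceleration. Minamitsuji and
Tsujikawa \cite{MT} found pathologies of neutron stars in power-law models.
The speed of gravitational waves \cite{GW} requires
$|\ddot f_{,\G}-H\dot f_{,\G}|\lesssim10^{-15}$ at low redshift \cite{Tsu},
which corresponds roughly to $\lambda\lesssim10^{-15}$.

In this paper we show that local gravity gives a far stronger limit on the
coupling than either Eq.~(\ref{old}) or the speed of gravitational waves.
The reason is the change of sign of $\G$ across the source. This sign change
is well known in GR. It was noted for a homogeneous sphere in
Refs.~\cite{Davis,CFG,DT}, the last two of which used it to argue that $f$
should be regular at $\G=0$. It underlies the absence of stellar scalar charge
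found by Yagi, Stein and Yunes \cite{YSY}, and Hansraj \cite{Hansraj} has
located it in fluid stars. Here we prove that it also occurs in $f(\G)$
gravity at arbitrary coupling, and that the field equations limit how much
$f_{,\G}$ can change across it. The outcome resembles the limits that the
existence of black holes and neutron stars places on a dilatonic GB coupling
\cite{Kanti,Pani}, but it applies to a planet and to an arbitrary function $f$.

Section II introduces the models. Section III gives the exact spherically
symmetric equations. In section IV we derive the constraints for general $f$.
Sections V and VI apply them to specific models, and section VII to the
expansion history. Section VIII contains our conclusions, and the Appendix
supplies two estimates used in section IV.

\section{$f(\G)$ models of dark energy}

In units $c=8\pi G_N=1$ the action is
\begin{equation}
S=\int\de^4x\sqrt{-g}\left[\frac12R+f(\G)\right]+S_m\,,\qquad
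\G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\kappa\sigma}R^{\mu\nu\kappa\sigma}\,,
\end{equation}
with minimally coupled matter. We define
\begin{equation}
\phi\equiv f_{,\G}\,,\qquad V\equiv\G f_{,\G}-f\,,\qquad
C_{\mu\nu}\equiv g_{\mu\nu}-8\nabla_\mu\nabla_\nu\phi\,,
\label{defs}
\end{equation}
and
\begin{equation}
P_{\mu\kappa\nu\sigma}\equiv R_{\mu\kappa\nu\sigma}+R_{\kappa\nu}g_{\sigma\mu}
-R_{\kappa\sigma}g_{\mu\nu}-R_{\mu\nu}g_{\kappa\sigma}+R_{\mu\sigma}g_{\nu\kappa}
+\tfrac12R\,(g_{\mu\nu}g_{\kappa\sigma}-g_{\mu\sigma}g_{\nu\kappa})\,.
\end{equation}
The field equations are
$G_{\mu\nu}+8P_{\mu\kappa\nu\sigma}\nabla^\kappa\nabla^\sigma\phi+Vg_{\mu\nu}=T_{\mu\nu}$
\cite{Davis,DT}. Since $P_{\mu\kappa\nu\sigma}g^{\kappa\sigma}=-G_{\mu\nu}$,
they can be written as
\begin{equation}
P_{\mu\kappa\nu\sigma}\,C^{\kappa\sigma}=Vg_{\mu\nu}-T_{\mu\nu}\,.
\label{field}
\end{equation}
We take $f$ and the solutions to be smooth. A density jump is regarded as a
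thin smooth layer, whose thickness enters none of our bounds.

With $z=\G/\G_*$, the models of Refs.~\cite{CFG,DT} read
\begin{align}
{\rm (A)}\quad f&=\lambda\sqrt{\G_*}\left[z\arctan z-\tfrac12\ln(1+z^2)-\alpha\right]\,,
\label{modelA}\\
{\rm (B)}\quad f&=\lambda\sqrt{\G_*}\left[z\arctan z-\alpha\right]\,,
\label{modelB}
\end{align}
where $\lambda,\alpha,\G_*>0$ and $\sqrt{\G_*}\sim H_*^2$. We use
$H_*=70$\,km\,s$^{-1}$\,Mpc$^{-1}=7.57\times10^{-27}$\,m$^{-1}$. The
derivatives are
\begin{equation}
{\rm (A)}\quad\phi=\frac{\lambda}{\sqrt{\G_*}}\arctan z\,,\qquad
{\rm (B)}\quad\phi=\frac{\lambda}{\sqrt{\G_*}}\left[\arctan z+\frac{z}{1+z^2}\right]\,.
\label{phiAB}
\end{equation}
Both increase with $z$ and tend to $\pm\pi\lambda/(2\sqrt{\G_*})$ as
$z\to\pm\infty$. A constant $\phi$ drops out of $C_{\mu\nu}$, which is why the
vacuum corrections found in Ref.~\cite{DT} are so small. The two limiting
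constants differ, however, and for $\lambda={\cal O}(1)$ their difference is of
the order of the squared Hubble radius.

The quantity we shall constrain is therefore
\begin{equation}
\Delta(\G_b)\equiv\max_{|\G|\le\G_b}f_{,\G}-\min_{|\G|\le\G_b}f_{,\G}\,.
\end{equation}
It is unchanged when a topological term linear in $\G$ is added to $f$. It
vanishes exactly when the theory is GR with a cosmological constant for
$|\G|\le\G_b$.

\section{Exact equations for a spherically symmetric spacetime}

In terms of the proper radial distance $l$, a static metric has the form
\begin{equation}
\de s^2=-N(l)^2\de t^2+\de l^2+r(l)^2(\de\theta^2+\sin^2\theta\,\de\varphi^2)\,.
\end{equation}
A prime denotes $\de/\de l$, and we set
\begin{equation}
a=\frac{N'}{N}\,,\qquad u=r'\,,\qquad \delta=1-u\,,\qquad w=1-u^2\,,\qquad
s=8\phi'\,,\qquad y=r-us\,.
\end{equation}
Here $a$ is the acceleration of a static observer and $\delta$ measures the
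curvature of space. Far outside a Schwarzschild radius $r_s$, GR gives
$ar\simeq\delta\simeq r_s/(2r)$. At a regular center, $l=r=0$, we have $N>0$,
$\delta={\cal O}(r^2)$, and $a,s={\cal O}(r)$.

The sectional curvatures of the coordinate planes are
\begin{equation}
K_{tl}=-\frac{N''}{N}\,,\qquad K_{t\theta}=-\frac{au}{r}\,,\qquad
K_{l\theta}=-\frac{u'}{r}\,,\qquad K_{\theta\varphi}=\frac{w}{r^2}\,.
\end{equation}
From $\G=8(K_{tl}K_{\theta\varphi}+2K_{t\theta}K_{l\theta})$ one obtains the
familiar total derivative (see, e.g., Ref.~\cite{Hansraj})
\begin{equation}
Nr^2\G=-8Q'\,,\qquad Q\equiv Naw\,.
\label{Q}
\end{equation}
The function $Q$ vanishes at the center and is positive in a
Schwarzschild-like exterior. Hence $\G$ is negative somewhere inside, whatever
the field equations are.

The component of $P$ along a coordinate plane is the sectional curvature of
the orthogonal plane. The eigenvalues of $C^\mu{}_\nu$ along $t,l,\theta$ are
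$1-as$, $1-s'$, and $y/r$. For matter with density $\rho$, radial pressure
$p_r$ and tangential pressure $p_t$, Eq.~(\ref{field}) thus gives
\begin{align}
w(1-s')-2u'y&=r^2(\rho+V)\,,\label{tt}\\
w(1-as)-2auy&=r^2(V-p_r)\,,\label{ll}\\
u'(1-as)+au(1-s')+(a'+a^2)y&=-r(V-p_t)\,.\label{thth}
\end{align}
These equations simplify in terms of
\begin{equation}
\mu\equiv\delta\,[2r-(1+u)s]=\frac{\delta}{u}\,[(1+u)y-r\delta]\,,\qquad
\chi\equiv ay-\delta\,.
\label{muchi}
\end{equation}
For $s=0$, $\mu$ is $2G_N$ times the Brown-York energy \cite{BY}.
Equations (\ref{tt})--(\ref{thth}) become, respectively,
\begin{align}
\mu'&=r^2(\rho+V)-\delta^2\,,\label{mueq}\\
r^2(V-p_r)&=\delta^2-asw-2u\chi\,,\label{con}\\
\chi'&=-a^2y-r(V-p_t)\,.\label{chieq}
\end{align}
No approximation has been made.

The origin of the constraint can be seen by dropping, for a moment, $V$, the
pressures, and terms quadratic in the field. If $M(r)$ is the enclosed mass,
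we then find
\begin{equation}
\delta\simeq\frac{G_NM(r)}{r-8\phi'}\,,\qquad
a\simeq\frac{G_NM(r)}{(r-8\phi')^2}\,.
\label{newton}
\end{equation}
The field becomes large before $\phi'$ reaches $r/8$, so $\phi$ should be
unable to grow by more than $r^2/16$ within a radius $r$. The derivations
below make this precise and do not rely on Eq.~(\ref{newton}).

\section{Solar system constraints}

We derive three bounds. The first is for convex $f$ and assumes very little
about the interior. The second, our main result, is for general $f$ and uses
only measured properties of the exterior. The third assumes no symmetry, at the
price of a condition on the propagation of gravitational waves. Subscripts 1
and 2 denote values at the radii $r_1$ and $r_2$.

\subsection{Matching to a regular star}
\label{secmatch}

Suppose that $f_{,\G\G}\ge0$ and $f(0)<0$, as in models A and B. Convexity
gives $V\ge-f(0)>0$. Consider a solution with a regular center which satisfies,
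for $r\le r_2$,
\begin{equation}
u^2\ge\tfrac12\,,\qquad |ar/u|\le\tfrac14\,,\qquad |p_r|\le\rho\,,\qquad
r^2p_r\le1\,,
\label{nonrel}
\end{equation}
together with $a_2>0$ and $\delta_2>0$. Since $ar/u$ is the squared speed of a
circular orbit, conditions (\ref{nonrel}) exclude only relativistic interiors.
We claim that
\begin{equation}
f_{,\G}(\G_2)-f_{,\G}\!\left(-\frac{15\,a_2w_2}{r_2^3}\right)<\frac{r_2^2}{8}\,.
\label{bound1}
\end{equation}

We first show that $\mu>0$ for $0<r\le r_2$. By Eq.~(\ref{mueq}) this is true
near the center. At a first zero we would have $\mu'\le0$, so it is enough to
show that $\mu'>0$ at any zero with $r>0$.

If $\delta=0$ at the zero, then $\mu'=r^2(\rho+V)>0$. Otherwise
Eq.~(\ref{muchi}) gives $s=2r/(1+u)$, and Eq.~(\ref{ll}) becomes
\begin{equation}
r^2(V-p_r)=\beta\,\delta\,,\qquad
\beta\equiv1+u-2ar\,\frac{1+2u}{1+u}>1\,,
\end{equation}
where we used $ar\le u/4$. For $\delta>0$ we obtain
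$\mu'=r^2(\rho+p_r)+\delta(\beta-\delta)>0$, because $\delta<1$. For
$\delta<0$ we obtain $|\delta|<r^2p_r$. Then $\delta^2<r^2p_r\le r^2\rho$, and
again $\mu'>0$.

Thus $\mu>0$. It follows that $\delta$ has no zero for $r>0$, so it is positive
as it is at $r_2$. Equation (\ref{muchi}) now implies $s<2r/(1+u)$, that is,
\begin{equation}
8\,\frac{\de\phi}{\de r}<\frac{2r}{u(1+u)}\le\frac{r}{u^2}\le2r\,.
\label{slope}
\end{equation}
Conditions (\ref{nonrel}) also give $N\le N_2(r_2/r)^{1/4}$, and so
$\int Nr^2\de l\le4\sqrt2\,N_2r_2^3/11$ over the ball. Integrating
Eq.~(\ref{Q}), we find a point at which $\G\le-15\,a_2w_2/r_2^3$. The integral
of Eq.~(\ref{slope}) from this point to $r_2$, with the monotonicity of
$f_{,\G}$, yields Eq.~(\ref{bound1}).

\subsection{Surface gravity and geodetic precession}
\label{secmain}

We now drop convexity. Consider a static spherical perfect fluid
($p_r=p_t=p$) with a regular center and $\rho\ge0$, surrounded by vacuum for
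$r_1\le r\le r_2$, where $0.9\,r_2\le r_1<r_2$. Define
\begin{equation}
x\equiv a_2r_2\,,\qquad \ep\equiv100\,x\,.
\end{equation}
We assume the following.
\begin{itemize}
\item[(i)] The exterior field satisfies $0<x\le10^{-9}$,
$|\delta_2/x-1|\le0.02$, and $a_1\ge1.2\,a_2$.
\item[(ii)] The field is weak for $r\le r_2$, in the sense that
$|\delta|,|ar|\le\ep\,(r/r_2)^2$ and $|p|\le\ep^2/r_2^2$.
\item[(iii)] The constant term of the Lagrangian obeys $|f(0)|\le\ep^2/r_2^2$.
\end{itemize}
We shall show that, for any smooth $f$, the existence of such a solution
requires
\begin{equation}
\Delta(\G_b)<\frac{r_2^2}{15}\,,\qquad \G_b\equiv\frac{12\,x^2}{r_2^4}\,.
\label{main}
\end{equation}

For the derivation we choose units with $r_2=1$ and normalize $N_2=1$. By (ii),
$Q=2a\delta$ up to a relative error smaller than $2\ep\le2\times10^{-7}$. Let
\begin{equation}
\M(l)\equiv\int_0^lr^2\rho\,\de l\,,\qquad \eta\equiv4\times10^{-4}\,x\,.
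\end{equation}
The function $\M$ is non-negative and non-decreasing, and it is constant in the
vacuum shell. In the Appendix we prove that (i)--(iii) imply, for all $r\le1$,
\begin{equation}
|\chi|\le\eta\,,\qquad|\mu-\M|\le\eta\,,\qquad
|\mu a-2\delta^2|\le2\eta|\delta|\,.
\label{est}
\end{equation}

The first step is to show that $Q$ is larger at $r_1$ than at $r_2$. Put
$\mu_0=2\delta_2^2/x$. The last estimate in Eq.~(\ref{est}) gives
$|\mu_2/\mu_0-1|\le\eta/\delta_2$. The second gives $\mu\le\mu_2+2\eta$
everywhere and $\mu\ge\mu_2-2\eta$ in the shell. Therefore
\begin{equation}
\mu\le1.001\,\mu_0\quad(0\le r\le1)\,,\qquad
\mu\ge0.999\,\mu_0\quad(r_1\le r\le1)\,.
\label{mubounds}
\end{equation}
As $\mu$ does not vanish in the shell, neither does $\delta$, so $\delta_1>0$.
Using Eq.~(\ref{est}) at $r_1$ we get
\begin{equation}
\delta_1(\delta_1+\eta)\ge\tfrac12\mu_1a_1\ge1.198\,\delta_2^2\,.
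\end{equation}
Hence $\delta_1\ge1.09\,\delta_2$ and $Q_1\ge1.3\,Q_2$.

The second step is to find the range covered by $\G$. Let $J$ be the largest
interval of the ball that contains $r_1$ and on which $Q\ge Q_2$. Since $Q=0$
at the center, $Q=Q_2$ at both ends of $J$. By Eq.~(\ref{Q}), the integrals of
$Nr^2\G$ over the parts of $J$ below and above $r_1$ are $-8(Q_1-Q_2)$ and
$+8(Q_1-Q_2)$, respectively. We have $8(Q_1-Q_2)\ge2.4\,Q_2>4.6\,x^2$, whereas
$\int Nr^2\de l<0.34$ over the whole ball. So $\G<-12x^2$ at one point of $J$
and $\G>12x^2$ at another. By continuity, $\G$ takes every value in
$[-\G_b,\G_b]$ on $J$.

The last step is to bound the slope of $\phi$ on $J$. There $a$ and $\delta$
cannot vanish, so both are positive, and $a\delta\ge(1-10^{-6})\,x\delta_2$.
From the definition of $\chi$,
\begin{equation}
y=\frac{\delta(\delta+\chi)}{a\delta}\ge-\frac{\eta^2}{4a\delta}>-10^{-7}\,.
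\end{equation}
Where $\delta\le\delta_2$, the same expression gives
$y\le(\delta_2+\eta)/[(1-10^{-6})x]<1.022$. Where $\delta>\delta_2$,
Eqs.~(\ref{muchi}) and (\ref{mubounds}) give
\begin{equation}
y=\frac{u\mu/\delta+r\delta}{1+u}\le\frac{1.001\,\mu_0}{2\delta_2}+\ep<1.022\,.
\end{equation}
Since $8u^2\,\de\phi/\de r=r-y$, we arrive at
\begin{equation}
-(1.022-r)<8u^2\,\frac{\de\phi}{\de r}<r+10^{-7}\qquad\text{on }J\,.
\end{equation}
Moving outward between two points of $J$, $\phi$ can thus increase by at most
$0.501/8$ and decrease by at most $0.523/8$. Both numbers are smaller than
$1/15$, which proves Eq.~(\ref{main}).

Let us check the assumptions for Earth. We take $r_1=6371$\,km, and for $r_2$
the orbital radius $7027$\,km of Gravity Probe B, so that $r_1/r_2=0.907$. The
accelerations are $a_1=9.82$\,m\,s$^{-2}$ and $a_2=8.07$\,m\,s$^{-2}$, giving
$a_1/a_2=1.217$ and $x=6.31\times10^{-10}$. A gyroscope on a circular geodesic
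precesses in each orbit by the angle
\begin{equation}
2\pi\left(1-\sqrt{u^2-aru}\right)\simeq2\pi\left(\delta+\tfrac12ar\right)\,.
\end{equation}
The geodetic effect therefore measures $\delta_2$ directly. Its observed
magnitude is $6601.8\pm18.3$\,mas/yr, against $6606.1$\,mas/yr in GR
\cite{GPB}, so that
\begin{equation}
\delta_2/x=0.999\pm0.004\,.
\end{equation}
Condition (i) holds with a margin of more than four standard deviations.

Condition (ii) is an assumption about the interior. In the standard Earth model
\cite{PREM} one has $\delta\simeq ar\le3.2\,x\,(r/r_2)^2$ and
$p\le10^{-3}\ep^2/r_2^2$. The condition thus admits fields thirty times the
standard ones, of either sign, and it does not restrict their gradients.
Condition (iii) reads $|f(0)|\le1.4\times10^{24}H_*^2$. With these numbers,
Eq.~(\ref{main}) becomes
\begin{equation}
\Delta(\G_b)<3.3\times10^{12}\,{\rm m}^2=1.9\times10^{-40}H_*^{-2}\,,\qquad
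\G_b=6.0\times10^{59}H_*^4\,.
\label{numbers}
\end{equation}

\subsection{Bodies without symmetry}
\label{secnosym}

For $f_{,\G\G}>0$ the theory is equivalent to the Horndeski theory with
Lagrangian $R/2+\phi\G-V(\phi)$. Reall \cite{Reall} showed that, on any
background, the characteristic polynomial of a Horndeski theory contains a
quadratic factor. It defines the null cone of an effective metric, along which
one polarization of the graviton propagates. This metric is read off from the
coefficient of the second derivatives of $g_{\mu\nu}$. Because $P$ is the double
dual of the Riemann tensor up to sign, Eq.~(\ref{field}) identifies it as
$C_{\mu\nu}$.

Take any solution, and a spacelike geodesic with arc length $\tau\in[-L,L]$ and
unit tangent $e^\mu$. Assume that $C_{\mu\nu}e^\mu e^\nu\ge0$ along it, so that
the geodesic is nowhere timelike for these gravitons. This means
$\de^2\phi/\de\tau^2\le1/8$. The function $\phi+(L^2-\tau^2)/16$ is then
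concave and attains its minimum at an end point. If $\G\ge\G_+$ at both ends
and $\G\le\G_-$ somewhere between them, we obtain
\begin{equation}
f_{,\G}(\G_+)-f_{,\G}(\G_-)\le\frac{L^2}{16}\,.
\label{bound3}
\end{equation}

For a static body of any shape, it suffices that $\det C_{\mu\nu}\ne0$ on a
connected region of a static slice containing the geodesic and a local maximum
of $\G$. Indeed, $C_{\mu\nu}$ is block diagonal, so its spatial block has
constant signature on that region. At the maximum of $\G$ the spatial Hessian
of $\phi$ is non-positive, so the block is positive definite.

\section{Models A and B}

For $\G_b\gg\G_*$, Eq.~(\ref{phiAB}) gives $\Delta=\pi\lambda/\sqrt{\G_*}$ in
both models, with a relative correction of order $\G_*/\G_b$ at most. We now
apply the three bounds. The numbers are quoted for $\sqrt{\G_*}=H_*^2$ and
scale in proportion to $\sqrt{\G_*}$.

\begin{itemize}
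\item (A) Matching to a regular star

At the radius of Sun, $r_\odot=6.96\times10^8$\,m, the exterior solutions of
Ref.~\cite{DT} have $\G\simeq12r_s^2/r_\odot^6\simeq3\times10^{59}H_*^4$ and
$aw\simeq r_s^2/(2r_\odot^3)$. Both arguments in Eq.~(\ref{bound1}) are far
into the asymptotic regions, on opposite sides of zero. These solutions
therefore have no regular interior obeying conditions (\ref{nonrel}), for any
equation of state, unless
\begin{equation}
\lambda\lesssim\frac{(H_*r_\odot)^2}{8\pi}=1.1\times10^{-36}\,.
\end{equation}
This holds for every $\alpha>0$.

\item (B) Surface gravity and geodetic precession

Condition (iii) is met for $\alpha\lambda\le10^{24}$, which includes the whole
range relevant to dark energy. Equation (\ref{numbers}) gives
\begin{equation}
\lambda\lesssim\frac{(H_*r_2)^2}{15\pi}=6.0\times10^{-41}\,.
\label{lambda}
\end{equation}
This improves Eq.~(\ref{old}) by 45 orders of magnitude for model A, and by
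about 54 for model B with $\alpha={\cal O}(1)$. It is more than 20 orders of
magnitude below the estimate from the speed of gravitational waves.

\item (C) Laboratory bodies

At the center of a small ball of mass $m$ and radius $r_b$ in a vacuum chamber
on Earth, GR predicts
$\G\simeq48G_N^2(M_\oplus^2/r_\oplus^6-m^2/r_b^6)$. This is negative for gold,
while $\G>0$ outside the ball. Suppose that this pattern of signs persists with
$|\G|\gg\G_*$, and that the condition on $C_{\mu\nu}$ of
Sec.~\ref{secnosym} holds. For $r_b=1$\,mm and $L=2$\,mm, Eq.~(\ref{bound3})
then gives $\lambda<5\times10^{-60}$. This limit rests on consistency
requirements that have not been tested directly, so we quote
Eq.~(\ref{lambda}) as the observational bound.
\end{itemize}

\section{Models that saturate at large curvature}

Davis \cite{Davis} suggested that a function which vanishes at small $\G$ and
tends to a constant at large $\G$ might pass solar system tests. An example is
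\begin{equation}
f=-\lambda\sqrt{\G_*}\,\frac{z^2}{1+z^2}\,.
\end{equation}
This function is not convex, and $f_{,\G}\to0$ for both signs of $\G$. The bound
(\ref{main}) still applies, because $\G$ passes through all intermediate values
inside Earth. The extrema of $f_{,\G}$ lie at $z=\pm1/\sqrt3$, so that
$\Delta=3\sqrt3\,|\lambda|/(4\sqrt{\G_*})$. For $\sqrt{\G_*}=H_*^2$ we find
\begin{equation}
|\lambda|<1.5\times10^{-40}\,.
\end{equation}
For the same reason, no choice of the high-curvature behavior of $f$ can hide
a feature placed at cosmological curvature.

\section{Expansion history}

Consider a flat expanding universe with Hubble rate $H$ and deceleration
parameter $q$, so that $\G=-24qH^4$. We assume $|q|\le2$,
$\Lambda\equiv-f(0)\ge0$, and conserved matter with $\rho>0$ and
$0\le p\le\rho/3$. Then $|\G|\le\G_b$ as long as $H^2\le x/(2r_2^2)$. In the
standard cosmology this covers all redshifts below $10^8$, and we restrict
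ourselves to this era.

The departure from the $\Lambda$CDM Friedmann equation is measured by
\begin{equation}
\Omega_f\equiv1-\frac{\rho+\Lambda}{3H^2}\,.
\end{equation}
Equation (\ref{field}) gives $3H^2(1+8H\dot\phi)=\rho+V$. With $n$ the logarithm
of the scale factor, this is
\begin{equation}
\frac{\Omega_f}{H^2}=-8\,\frac{\de\phi}{\de n}+\frac{V-\Lambda}{3H^4}\,.
\end{equation}
We also have
$|V-\Lambda|=\left|\int_0^{\G}[f_{,\G}(\G)-f_{,\G}(\bar\G)]\,\de\bar\G\right|
\le|\G|\Delta$, where $\Delta=\Delta(\G_b)$. Over any interval of $n$ it
follows that
\begin{equation}
\left|\int\frac{\Omega_f}{H^2}\,\de n\right|\le8\Delta\left(1+\int|q|\,\de n\right)\,.
\label{average}
\end{equation}

This yields a bound at each instant. The function $h=\ln(1-\Omega_f)$ satisfies
\begin{equation}
\left|\frac{\de h}{\de n}\right|
=\left|2(1+q)-\frac{3(\rho+p)}{\rho+\Lambda}\right|\le6\,.
\end{equation}
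Suppose that $|h|\ge h_0$ at some time, with $0<h_0\le0.1$. On an adjacent
interval of $n$ of length $h_0/12$, $\Omega_f$ keeps its sign and
$|\Omega_f|\ge0.48\,h_0$, while $H^{-2}$ decreases by less than $5\%$.
Equations (\ref{average}) and (\ref{main}) give
$0.038\,h_0^2\le8.14\,H^2\Delta\le0.543\,(Hr_2)^2$, or $h_0\le3.8\,Hr_2$. Since
$Hr_2<10^{-4}$, the value $h_0=0.1$ is impossible. Hence $|h|\le3.8\,Hr_2$ and
\begin{equation}
|\Omega_f|\le4Hr_2\simeq2\times10^{-19}\,\frac{H}{H_*}\,.
\label{omega}
\end{equation}
To this accuracy, the only contribution of $f$ to the expansion rate is the
constant $f(0)$.

\section{Conclusions}

We have studied local gravity in $f(\G)$ theories without expanding in the
coupling. A regular source forces $\G$ to run from large negative to large
positive values, so the interior of a planet samples the whole range of $\G$
relevant to late-time cosmology. The field equations allow $f_{,\G}$ to change
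over this range only by a fraction of the squared radius. An analysis of the
vacuum region alone does not detect this restriction.

For Earth we obtained the bound (\ref{numbers}), valid for every smooth $f$
with $|f(0)|\le10^{24}H_*^2$. It gives $\lambda\lesssim6\times10^{-41}$ for
models A and B, which reverses the conclusion of Ref.~\cite{DT} that they pass
solar system tests at couplings of order one. It also excludes the saturating
models left open in Ref.~\cite{Davis}, and it leads to the limit (\ref{omega})
on the expansion history.

The main bound idealizes Earth as a static fluid sphere and assumes the
weak-field condition (ii), but it requires no stability criterion. For bodies
of general shape we have proved a bound of the same size only for convex $f$
and under a condition on the graviton cone. Removing that condition would be a
step towards turning the laboratory limit of section V into an observational
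one.

\appendix
\section{Estimates for the interior solution}

Here we prove Eq.~(\ref{est}) under the assumptions of Sec.~\ref{secmain}, in
units $r_2=1$. Note that $\ep\le10^{-7}$ and $\ep^2\le10^{-5}x$. For a general
$f$ the term $V$ is not known in advance to be small. We first show that it is
nearly constant, and then that it takes the value $-f(0)$ somewhere.

\subsection{Variation of $V$}

Let $\zeta=\chi/r^2$ and $W=w/u$. By the definitions of $y$ and $\chi$ we have
$asw=W(ar-\delta-\chi)$. Equations (\ref{con}) and (\ref{chieq}) then give
\begin{align}
V+2\zeta&=p+\frac{\delta^2-W(ar-\delta)}{r^2}+(W+2\delta)\,\zeta\,,\\
\zeta'&=-\frac{ar+W}{r}\,\zeta-\frac{ar\delta+\delta^2-W(ar-\delta)}{r^3}\,.
\end{align}
Condition (ii) implies $|W|\le2.1\,\ep r^2$, and hence
\begin{equation}
|V+2\zeta|\le4.1\,\ep|\zeta|+6.2\,\ep^2\,,\qquad
|\zeta'|\le(3.1\,\ep|\zeta|+6.2\,\ep^2)\,r\,.
\end{equation}
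By Gronwall's inequality $Z\equiv\sup|\zeta|$ is finite, and integration gives
$|\zeta-\zeta_2|\le1.6\,\ep Z+3.2\,\ep^2$. Writing $v\equiv V_2$, we obtain
\begin{equation}
|2\zeta+v|\le7.3\,\ep Z+12.6\,\ep^2\,,\qquad
|V-v|\le11.4\,\ep Z+18.8\,\ep^2\,.
\end{equation}
The first inequality implies $Z\le0.51|v|+7\ep^2$. Therefore
\begin{equation}
|2\zeta+v|\le E\,,\qquad|V-v|\le E\,,\qquad E\equiv20\,\ep^2+6\,\ep|v|\,.
\label{A1}
\end{equation}
Next, Eqs.~(\ref{mueq}) and (\ref{muchi}) yield the identities
\begin{align}
\mu-\M-\tfrac13vr^3&=\int_0^l\left[r^2(V-v)+vr^2\delta-\delta^2\right]\de l\,,\\
\mu a&=\delta\left[2(\delta+\chi)+\frac{\delta}{u}\,(\delta+\chi-ar)\right]\,.
\end{align}
The last term in the second bracket is bounded by $1.01\,\ep(2\ep+Z)\le E$.
With Eq.~(\ref{A1}) we find
\begin{equation}
\left|\mu-\M-\tfrac13vr^3\right|\le E\,,\qquad
\left|\mu a-\delta(2\delta-vr^2)\right|\le2E|\delta|\,.
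\label{A2}
\end{equation}

\subsection{Existence of a zero of $\G$}

Suppose that $\G$ has no zero in the ball. By Eq.~(\ref{Q}), $Q$ then increases
from $0$ to $Q_2$, so that $0<Q_1<Q_2$. Put $b=\delta/a$. Condition (i) gives
\begin{equation}
0<\delta_1<0.834\,\delta_2\,,\qquad 0.98\le b_2\le1.02\,,\qquad
0<b_1<0.695\,b_2<0.71\,.
\label{A3}
\end{equation}
At both $r_1$ and $r_2$, Eq.~(\ref{A2}) implies
\begin{equation}
|\M-2b\delta+vD|\le4E\,,\qquad D\equiv br^2+\tfrac13r^3\,,
\label{A4}
\end{equation}
with the same value $\M\ge0$. Here $D_1\ge0.243$, $D_2\ge1.31$, and
$D_2-D_1\ge b_2-b_1\ge0.29$. Subtracting the two relations gives
$0.29|v|\le2.1\,x+8E$. It follows that $|v|\le8x$ and
$E\le21\ep^2\le2.1\times10^{-4}x$.

Now $\M/D_1\ge\M/D_2$. If we divide Eq.~(\ref{A4}) by $D$ at each radius and
compare, $v$ cancels and we are left with
\begin{equation}
\frac{2\delta_2}{1+1/(3b_2)}-\frac{2\delta_1}{r_1^2+r_1^3/(3b_1)}
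\le4E\left(\frac1{D_1}+\frac1{D_2}\right)\le20E<0.005\,x\,.
\end{equation}
By Eq.~(\ref{A3}) and $r_1\ge0.9$, the first fraction exceeds $1.49\,\delta_2$
and the second is below $1.45\,\delta_2$. The left hand side is thus larger than
$0.039\,x$, which is a contradiction.

Hence $\G$ vanishes at some point, and there $V=-f(0)$. Condition (iii) and
Eq.~(\ref{A1}) give $|v|\le\ep^2+E$, so that $|v|\le22\ep^2$ and $E\le21\ep^2$.
Equations (\ref{A1}) and (\ref{A2}) then yield
\begin{equation}
|\chi|\le22\,\ep^2\,,\qquad|\mu-\M|\le29\,\ep^2\,,\qquad
|\mu a-2\delta^2|\le64\,\ep^2|\delta|\,.
\end{equation}
Since $32\,\ep^2<\eta$, this establishes Eq.~(\ref{est}).

\end{document}
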